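\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pb}{\textsc{$C_3$-Packing-T}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}

\title{Triangle packing in tournaments and set packing:\\
generalised kernels with linearly many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \pb{} problem asks whether a tournament contains $k$ vertex-disjoint
directed triangles. Bessy, Bougeret and Thiebaut proved that it has no
generalised kernel of $\O(k^{2-\epsilon})$ bits unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$, and asked for a kernel with $\O(k)$
vertices. We answer this question for generalised kernels: in deterministic
polynomial time, every instance can be turned into an equivalent instance of
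\textsc{$K_5$-Packing} on a graph with $\O(k)$ vertices. In particular
$\O(k^2)$ bits suffice. We also give a linear bound for all packing problems
with sets of bounded size. For every fixed $d$, \textsc{$d$-Set-Packing}
reduces in deterministic polynomial time to an instance with $\O(dk)$ elements
and sets of size $2d+\O(1)$. Both reductions change the packed structure.
Whether \pb{} has a linear kernel whose output is again an instance of \pb{}
remains open.
\end{abstract}

\section{Introduction and related work}

\subsection*{Tournaments and packings}
A \emph{tournament} is a digraph with exactly one arc between any two vertices.
We write $u\to v$ when $uv$ is an arc, and a \emph{triangle} is a directed
cycle of length three. A \emph{packing} is a family of pairwise disjoint sets
or subgraphs. We consider three problems, all parameterized by $k$.
\begin{itemize}
\item \pb{} asks for a packing of $k$ triangles in a tournament.
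\item \textsc{$K_5$-Packing} asks for a packing of $k$ cliques on five vertices
in an undirected graph.
\item \textsc{$d$-Set-Packing} asks for a packing of $k$ members of a family of
nonempty sets of size at most $d$.
\end{itemize}
A \emph{generalised kernel} is a polynomial-time algorithm which maps an
instance to an equivalent instance of a fixed problem, with size and parameter
bounded by a function of $k$. It is a \emph{kernel} if the two problems are the
same.

\subsection*{Related work}

\paragraph*{Kernelization in tournaments.}
Bessy, Bougeret and Thiebaut~\cite{BBT} gave a kernel with $\O(k)$ vertices for
\pb{} in tournaments having a feedback arc set which is a matching. For general
tournaments they excluded generalised kernels of $\O(k^{2-\epsilon})$ bits
unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Their main open question is
whether $\O(k)$ vertices can always be reached. Fomin, Le, Lokshtanov, Saurabh,
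Thomass\'e and Zehavi~\cite{FLLSTZ} obtained $\O(k^{3/2})$ vertices. Bessy,
Bougeret, Thilikos and Wiederrecht~\cite{BBTW} improved this to
$k^{1+\O(1)/\sqrt{\log k}}$ with rainbow matchings, and repeated the question.

\paragraph*{Kernelization of set systems.}
Abu-Khzam~\cite{AK} gave a kernel with $\O(k^{d-1})$ elements for
\textsc{$d$-Set-Packing}. For $d\ge3$, Dell and Marx~\cite{DM} excluded size
$\O(k^{d-\epsilon})$ under the assumption above, which leaves room for $\O(k)$
elements. For the dual problem \textsc{$d$-Hitting-Set}, Sheng and
Xiao~\cite{SX} recently obtained a randomized kernel with $\O(k\log^3k)$
elements and a deterministic one with $\O(k^{7/4}\log^{3/2}k)$ elements. They
re-encode the instance by hashing instead of deleting parts of it.

\subsection*{Our contributions}
We prove that \pb{} has a deterministic generalised kernel with $\O(k)$
vertices, whose output is an instance of \textsc{$K_5$-Packing}
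(Theorem~\ref{thm:main}). As the output is a graph, it takes $\O(k^2)$ bits,
and the exponent is optimal by~\cite{BBT}. Consequently, no lower bound on the
size of generalised kernels can give a negative answer to the question
of~\cite{BBT}. We do not settle that question in its strict form, since our
output is not a tournament.

The proof has three steps. We first keep $\O(\log k)$ layers of $\O(k)$
vertices each, such that some solution uses only $\O(k/2^j)$ vertices of layer
$j$. We then keep only some arcs, so that, outside a set of $\O(k)$ vertices,
layer $j$ contains $\O(j^2k/2^j)$ neighbours of any vertex. Finally, these two
bounds allow us to represent layer $j$ with $\O(k/j^{3/2})$ new vertices, each
original vertex becoming a pair of them. The sum over $j$ is linear.

We then show that \textsc{$d$-Set-Packing} has a deterministic generalised
kernel with $\O(dk)$ elements and sets of size $2d+\O(1)$
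(Theorem~\ref{thm:sp}). This does not imply the first result, as the output may
have far more than $k^2$ bits.

Several ingredients come from earlier work. Locating the vertices of a maximal
packing along the order of the remaining vertices is central
in~\cite{FLLSTZ,BBTW}. Storing a solution in a table checked by a Boolean
formula is the approach of~\cite{SX}. Expanders were used to store sparse sets
in~\cite{UW,BMRV}. The hashing of Section~\ref{sec:sp} is a many-level variant
of perfect hashing~\cite{FKS,SS}. There, we force all sets to use the same hash
functions by a convexity argument in the spirit of Behrend's
construction~\cite{Beh}, which Dell and van Melkebeek~\cite{DvM} used for kernel
lower bounds.

\section{Notations and tools}\label{sec:tools}

We write $[m]=\{1,\dots,m\}$, and logarithms are in base two. We identify a
triangle or a clique with its vertex set, and $V(S)$ is the union of the
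members of a packing $S$. We make no attempt to optimize constants.

\paragraph*{Bins and labels.}
We use the lossless expanders of Capalbo, Reingold, Vadhan and Wigderson.

\begin{theorem}[{\cite[Section 7]{CRVW}}]\label{thm:crvw}
For every fixed $\epsilon>0$ there is $\kappa>0$ with the following property.
Given an integer $t\ge2$ and a power of two $N\ge2^t$, one can construct in
time polynomial in $N$ a bipartite graph with $N$ left vertices, $N/2^t$ right
vertices and left degrees at most $\Delta=2^{\O(\log^3t)}$, in which every set
$B$ of at most $\kappa N/(2^t\Delta)$ left vertices has at least
$(1-\epsilon)\Delta|B|$ neighbours.
\end{theorem}

\begin{lemma}\label{lem:bins}
There is a constant $t_0$ such that, given $t\ge t_0$ and a power of two
$N\ge2^{9t/8+1}$, one can construct in polynomial time a set of at most
$2N/2^t$ \emph{bins}, and a nonempty set $\Gamma(b)$ of at most $2^{t/16}$ bins
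for each $b\in[N]$, with the following properties.
\begin{enumerate}
\item A bin $\beta$ belongs to $\Gamma(b)$ for at most $2^{17t/16}$ values of
$b$. These values receive distinct \emph{labels in $\beta$}, which are pairs
$(a_1,a_2)\in[r]^2$ with $r=\lfloor2^{5t/8}\rfloor$.
\item For every $B\subseteq[N]$ with $|B|\le N/2^{9t/8}$, one can compute in
polynomial time pairwise disjoint sets $\Gamma_B(b)\subseteq\Gamma(b)$, for
$b\in B$, with $|\Gamma_B(b)|\ge0.99\,|\Gamma(b)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:crvw} with $\epsilon=1/300$. For large $t$ we have
$\Delta\le2^{t/16}$ and $\kappa\ge2^{-t/16}$, so all sets of size at most
$N/2^{9t/8}$ expand. This includes all pairs. Some two left vertices have a
common neighbour, hence $2\Delta-1\ge2(1-\epsilon)\Delta$. Thus
$2\epsilon\Delta\ge1$, and
$\Delta'=\lfloor(1-\epsilon)\Delta\rfloor\ge(1-3\epsilon)\Delta=0.99\Delta$.

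Split each right vertex of degree $g$ into $\lceil g/(2^t\Delta)\rceil$ bins of
degree at most $2^t\Delta$, and let $\Gamma(b)$ be the neighbourhood of $b$.
This gives at most $2N/2^t$ bins and does not decrease the size of any
neighbourhood of a set of left vertices. Distinct labels exist because
$2^t\Delta\le2^{17t/16}\le r^2$ for large $t$. By Hall's theorem the members of
$B$ can be given $\Delta'$ private neighbours each, and a matching algorithm
finds them.
\end{proof}

\paragraph*{Restricting a packing with a circuit.}
Let $V$ be a finite set and let $\Phi$ be a Boolean circuit of fan-in two. It
has one input for each element of $V$, and possibly further \emph{guessed}
inputs. Its size $|\Phi|$ counts inputs and gates. A set $Y\subseteq V$ is
\emph{feasible} if $\Phi$ accepts the characteristic vector of $Y$ for some
value of the guessed inputs. Recall that the sum of $m$ bits can be computed,
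and compared with a given number, with $\O(m)$ gates. The next lemma uses the
classical truth-setting gadget for $3$-dimensional matching~\cite{GJ}.

\begin{lemma}\label{lem:circuit}
Let $\mathcal H$ be a family of nonempty subsets of $V$ having no packing of
size $m+1$. In polynomial time one can add $\O(|\Phi|)$ elements and some sets
of size at most three, and compute an integer $m'$, so that the new family has
a packing of size $m'$ if and only if some feasible set contains $m$ disjoint
members of $\mathcal H$.

If $\mathcal H$ is the family of the $K_5$'s of a graph on $V$, one can instead
output an equivalent instance of \textsc{$K_5$-Packing} with $\O(|\Phi|)$
vertices.
\end{lemma}

\begin{proof}
With one variable per gate, turn $\Phi$ into a CNF formula of size $\O(|\Phi|)$
whose clauses have at most three literals. For each variable $z$ with $o_z$
occurrences, create a cycle on $2(o_z+2)$ new elements, and call its edges
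alternately positive and negative. We attach at most one \emph{port} to each
edge. Each occurrence of the literal $z$ gets a new port on a negative edge, and
each occurrence of $\neg z$ gets a new port on a positive edge. If $z\in V$,
then the element $z$ itself is the port of one more negative edge.

Each edge, together with its port if it has one, is a new set. For each clause
$C$ we create an element $e_C$, and a set $\{e_C,p\}$ for the port $p$ of each
of its literals. Let $m'$ be $m+\sum_z(o_z+2)$ plus the number of clauses.

A packing has at most $m$ members of $\mathcal H$, at most one set per clause,
and at most $o_z+2$ sets from the cycle of $z$. If it has size $m'$, all these
bounds are tight. On the cycle of $z$ it then uses either all positive or all
negative edges, and we set $z$ to true or false accordingly. A port is left
uncovered by these edges exactly when its literal is true. So all clauses are
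satisfied, and the $m$ members of $\mathcal H$ lie in the feasible set of true
elements of $V$. Conversely, a satisfying assignment and $m$ disjoint members
made of true elements give a packing of size $m'$ in the same way.

For graphs, complete each new set to size five with private \emph{padding}
vertices, and make it a clique. This adds no edge inside $V$. A padding vertex
lies in a single $K_5$. Ignoring padding vertices, a new port or a vertex $e_C$
has at most three neighbours, and a cycle vertex has at most four, two of which
are non-adjacent. Hence the only new $K_5$'s are the completed sets.
\end{proof}

\section{Kernelization for tournaments}\label{sec:tour}

Let $(\T,k)$ be an instance of \pb{} with $k\ge1$. Compute greedily a maximal
packing of triangles, and let $X$ be its vertex set. If it has at least $k$
triangles we output a trivial positive instance, so assume $|X|<3k$. Every
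triangle meets $X$. Thus $W=V(\T)\setminus X$ induces a transitive tournament,
and we order $W$ so that $a$ is before $b$ exactly when $a\to b$.

Let $n$ be the power of two with $42k\le n<84k$. Let $J=\lfloor\log4k\rfloor$,
and let $\lambda_j=\lfloor4k/2^j\rfloor$ for $j\in[J]$. Notice that
$\lambda_j\ge1$ and $2^j\le n$. We fix a constant $j_0$ such that all
$j\ge j_0$ satisfy
\begin{equation}\label{eq:j0}
j^4\ge2^{t_0},\qquad(2j^4)^{17/8}\le j^9,\qquad3j^{16}\le2^j .
\end{equation}

\subsection{Restructuring a packing}

\paragraph*{Definition of the layers.}
Let $W_{\ge1}=W$. For $j=1,\dots,J$, we remove vertices from $W_{\ge j}$ in two
phases.
\begin{enumerate}
\item For each $x\in X$ in turn, repeatedly remove two remaining vertices which
form a triangle with $x$. Stop when four pairs have been removed for $x$, in
which case $x$ is \emph{served}, or when no such pair remains.
\item For each unserved $x\in X$ in turn, remove its first four remaining
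out-neighbours and its last four remaining in-neighbours. If there are fewer
than four of one kind, remove all of them.
\end{enumerate}
The removed vertices form the \emph{layer} $W_j$, and the others form
$W_{\ge j+1}$. At most $14$ vertices are removed for each $x$, so
$|W_j|\le42k\le n$.

A packing is \emph{light} if it avoids $W_{\ge J+1}$ and, for each $j\in[J]$, at
most $2k/2^j$ of its triangles meet $W_j$. A triangle has at most two vertices
in $W$, so a light packing uses at most $\lambda_j$ vertices of $W_j$.

\begin{lemma}\label{lem:light}
If $\T$ has a packing of $k$ triangles, then it has a light one.
\end{lemma}

\begin{proof}
The \emph{depth} of a triangle is the largest $j\le J+1$ such that it meets
$W_{\ge j}$, or $0$ if it lies in $X$. Let $S$ be a packing of $k$ triangles
with minimum total depth, and let $n_j$ be the number of its triangles of depth
at least $j$. We prove that $n_{j+1}\le n_j/2$ for $j\in[J]$. This suffices, as
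it gives $n_j\le2k/2^j$ and $n_{J+1}\le k/2^J<1$.

Fix $j$, and let $Q$ be the set of vertices remaining after the first phase of
round $j$. Let $\tau\in S$ have depth greater than $j$. We claim that there are
$x\in\tau\cap X$ and four disjoint sets $A$ of vertices removed for $x$ in round
$j$, such that each $\tau\cup A$ contains a triangle of depth at most $j$.

If $\tau$ contains a served vertex, take its four pairs. Otherwise, let
$v\in\tau\cap W_{\ge j+1}$, and write $\tau$ as $y\to v\to y'\to y$. An unserved
vertex forms no triangle with two vertices of $Q$. This has two consequences.
First, $v$ is the only vertex of $\tau$ in $Q$. Second, for each of $y$ and
$y'$, all its in-neighbours in $Q$ come before all its out-neighbours in $Q$
(for a vertex of $W$ this holds by transitivity).

Suppose that $y\in X$. As $v$ was not removed, four out-neighbours $a$ of $y$
placed before $v$ were removed for $y$ in the second phase. Since $v\to y'$, we
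have $a\to y'$. So $\{y,a,y'\}$ is a triangle of depth $j$, and we take the four
sets $\{a\}$. If $y\notin X$, then $y'\in X$ and we use in the same way four
in-neighbours of $y'$ placed after $v$. This proves the claim.

By minimality of $S$, each of the four sets meets another triangle of $S$.
Different triangles $\tau$ give different vertices $x$, and hence disjoint sets.
Therefore $4n_{j+1}\le|V(S)\cap W_j|\le2n_j$.
\end{proof}

From now on we delete $W_{\ge J+1}$ from $\T$. By Lemma~\ref{lem:light} this
gives an equivalent instance.

\paragraph*{Definition of the useful arcs.}
Let $j_0\le j\le J$, and let $w_1,w_2,\dots$ be the vertices of $W_j$ in order.
The vertex $w_i$ is \emph{deep}, and has \emph{level} $j$, if $j^2$ does not
divide $i$. All vertices of $\T$ which are not deep form the \emph{core} and
have level $0$. The core has at most $3k+j_0n+\sum_jn/j^2=\O(k)$ vertices.

For the same $j$ and every vertex $y$, we define a set $E_j(y)\subseteq W_j$ of
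exceptions. Unless $y$ is declared \emph{$j$-free}, we also define a position
$p_j(y)\in\{0,\dots,|W_j|\}$ such that
\begin{equation}\label{eq:pos}
\text{for all }w_i\notin E_j(y):\qquad
w_i\to y\ \text{ if }i\le p_j(y),\qquad y\to w_i\ \text{ if }i>p_j(y).
\end{equation}
If $y\in W$, let $E_j(y)=\{y\}\cap W_j$, and let $p_j(y)$ be the number of
vertices of $W_j$ before $y$. If $y\in X$, start from the sequence
$w_1,w_2,\dots$ and repeatedly erase two currently consecutive vertices $a,b$,
in this order, with $y\to a$ and $b\to y$. Each erased pair forms a triangle
with $y$. If $\lambda_j+1$ pairs get erased, we stop and declare $y$ to be
$j$-free. Otherwise, in the final sequence the in-neighbours of $y$ precede its
out-neighbours, which gives $p_j(y)$. In both cases $E_j(y)$ is the set of
erased vertices. Notice that $|E_j(y)|\le2\lambda_j$ whenever $y$ is not
$j$-free.

Let $\ell_j=6j^2\lambda_j$. We set $L_j(y)=E_j(y)$ if $y$ is $j$-free, and
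otherwise
\[
L_j(y)=E_j(y)\cup\{w_i:|i-p_j(y)|\le2\ell_j\}.
\]
Using~\eqref{eq:j0}, we get
\begin{equation}\label{eq:list}
|L_j(y)|\le2\lambda_j+2+4\ell_j+1\le5\ell_j\le3j^2n/2^j\le n/j^{14}.
\end{equation}
An arc is \emph{useful} if each deep end $v$ of it belongs to $L_j(y)$, where
$j$ is the level of $v$ and $y$ is the other end. Let $D$ be the spanning
subdigraph of $\T$ formed by the useful arcs. By~\eqref{eq:list}, every vertex
has at most $n/j^{14}$ neighbours of level $j$ in $D$.

\begin{lemma}\label{lem:useful}
If $\T$ has a packing of $k$ triangles, then $D$ has a light packing of $k$
triangles.
\end{lemma}

\begin{proof}
Start from a light packing $S$ of size $k$. Let $\tau_0\in S$ and
$F=V(S)\setminus\tau_0$. Call a triangle \emph{admissible} if it avoids $F$ and
meets only layers met by $\tau_0$. Replacing $\tau_0$ by an admissible triangle
keeps the packing light. It is thus enough to find an admissible triangle in
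$D$, and then to treat the members of $S$ one after the other.

Let $\tau$ be an admissible triangle with as few deep vertices as possible, and
suppose that it is not a triangle of $D$. Then $\tau=\{v,y,y'\}$, where $v=w_i$
is deep of level $j$ and $v\notin L_j(y)$. We drop the subscript $j$ from
$E,L,p,\ell$ and $\lambda$. Recall that $|F\cap W_j|\le\lambda$.

Suppose first that some $x\in\{y,y'\}$ is $j$-free. One of its $\lambda+1$
erased pairs, say $\{a,b\}$, avoids $F$. We have $a,b\in L(x)$. The indices of
$a$ and $b$ differ by at most $2\lambda+1$, so $a\in L(b)$ and $b\in L(a)$. Thus
$\{x,a,b\}$ is an admissible triangle of $D$.

We may now use~\eqref{eq:pos} for both $y$ and $y'$. Any $\ell$ consecutive
vertices of $W_j$ include $6\lambda$ core vertices. One of them lies outside
$F\cup E(y)\cup E(y')$, and we call such a core vertex \emph{available}.

\emph{Case 1: $y\to v\to y'\to y$.} As $v\notin L(y)$, we have $p(y)<i-2\ell$.
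Suppose that $p(y')\ge i-\ell-1$, and take an available $a$ with index in
$[i-2\ell,i-\ell-1]$. Then $y\to a\to y'\to y$ is admissible and has fewer deep
vertices than $\tau$, a contradiction. So $p(y')<i-\ell-1$. Since $v\to y'$,
this forces $v\in E(y')$, and hence $y'\in X$. Take an available $a$ with index
in $[i-\ell,i-1]$. Then $y'\to a\to v\to y'$ is admissible. Its only deep vertex
is $v$, and $v\in L(y')\cap L(a)$, so it is a triangle of $D$.

\emph{Case 2: $y'\to v\to y\to y'$.} Now $p(y)>i+2\ell$. If $p(y')\le i+\ell$,
an available $a$ with index in $[i+\ell+1,i+2\ell]$ gives the triangle
$y'\to a\to y\to y'$ and the same contradiction. So $p(y')>i+\ell$, which forces
$v\in E(y')$ and $y'\in X$. An available $a$ with index in $[i+1,i+\ell]$ gives
the admissible triangle $y'\to v\to a\to y'$ of $D$.
\end{proof}

\subsection{Reduction to \textsc{$K_5$-Packing}}

The digraph $D$ may still have $\Theta(k\log k)$ vertices. We let several of
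them share a \emph{cell}, and distinguish the vertices of a cell by the two
coordinates of a label. A cell shared by $r^2$ vertices then costs only $2r$ new
vertices. Each vertex has several possible cells, so that conflicts can be
avoided.

\paragraph*{Definition of the cells.}
For $j_0\le j\le J$, let $q=2^t$ satisfy $j^4\le q<2j^4$. Partition the vertices
of level $j$ into $n/q$ possibly empty \emph{blocks} of size at most $q$. Let
$b(v)$ be the block of $v$, and give the vertices of each block distinct indices
$i(v)\in[q]$. By~\eqref{eq:j0} we have $n/q^{17/8}\ge n/j^9\ge2$, so we can
apply Lemma~\ref{lem:bins} to these $N=n/q$ blocks, with new bins for each
level. The \emph{cells} of level $j$ are the pairs $(\beta,i)$, where $\beta$ is
one of these bins and $i\in[q]$. Each core vertex forms a block by itself, with
a private bin, $q=r=1$, and hence a single cell of level $0$.

The set of cells of a vertex $v$ is
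$\Lambda(v)=\{(\beta,i(v)):\beta\in\Gamma(b(v))\}$. For a cell $c$, let
$V(c)=\{v:c\in\Lambda(v)\}$. If $c$ has level $j>0$, then
$|V(c)|\le q^{17/16}\le j^5$.

A set $U$ of vertices is \emph{small} if it has at most $n/j^9$ vertices of each
level $j>0$. Applying Lemma~\ref{lem:bins}(2), at each level, to the blocks
meeting $U$, we get the following property.
\begin{itemize}
\item[$(\star)$] For a small set $U$, one can compute pairwise disjoint sets
$\Lambda_U(v)\subseteq\Lambda(v)$, for $v\in U$, with
$|\Lambda_U(v)|\ge0.99\,|\Lambda(v)|$.
\end{itemize}
We always compute these sets with the same deterministic algorithm. By
\eqref{eq:j0} and~\eqref{eq:list}, the following sets are small:
\begin{itemize}
\item the vertex set of a light packing;
\item the set $V(c)$, for a cell $c$;
\item the set $N(v)$ of in- and out-neighbours of a vertex $v$ in $D$;
\item the set $N(c)$ of vertices whose level is at least that of the cell $c$
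and which are adjacent in $D$ to a vertex of $V(c)$.
\end{itemize}
For the last one, the bound at level $j$ is $j^5\cdot n/j^{14}$.

Consider an arc of $D$. Let $u$ be its end of smaller level, or its tail if the
levels are equal, and let $v$ be its other end. A choice of a cell $c$ for $u$
and a cell $c'$ for $v$ is \emph{reserved} for this arc if
\[
c\in\Lambda_{N(v)}(u)\qquad\text{and}\qquad c'\in\Lambda_{N(c)}(v).
\]

\begin{lemma}\label{lem:reserved}
For each arc of $D$, at least a fraction $0.98$ of the choices of cells for its
two ends are reserved for it. A given tail cell and a given head cell are
reserved together for at most one arc.
\end{lemma}

\begin{proof}
By $(\star)$ the fraction is at least $0.99^2$. Given a tail cell and a head
cell, their levels tell which one is $c$ and which one is $c'$. By $(\star)$, at
most one $v$ satisfies $c'\in\Lambda_{N(c)}(v)$, and then at most one $u$
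satisfies $c\in\Lambda_{N(v)}(u)$.
\end{proof}

\paragraph*{Definition of the reduction.}
A \emph{register} $R$ is a set of new vertices $(c,s,a)$, called \emph{tokens}.
Here $c$ is a cell, $s\in\{1,2\}$ and $a\in[r]$, where $r$ is the value used at
the level of $c$. At level $j>0$ there are at most $2n/q$ cells, and so at most
$4n/q^{3/8}\le4n/j^{3/2}$ tokens. Hence $|R|=\O(k)$.

Let $c=(\beta,i(v))\in\Lambda(v)$, and let $(a_1,a_2)$ be the label of $b(v)$ in
$\beta$. The pair
\[
R(v,c)=\{(c,1,a_1),(c,2,a_2)\}
\]
is an \emph{address} of $v$. The vertices of $V(c)$ lie in distinct blocks, so
an address determines both $c$ and $v$.

We build a graph $G$ on $X$, four disjoint registers $R_1,R_2,R_3,R_4$, a set of
$2k$ \emph{tickets}, and four more vertices for each $x\in X$. \emph{Joining}
two sets means adding all edges between them. The edges are as follows.
\begin{enumerate}
\item In each register, the two tokens of every address are adjacent.
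\item Each $x\in X$ forms a clique $Q_x$ with its four additional vertices. We
name one of them $\bar x$.
\item Let $x\in X$, $v\in N(x)$ and $c\in\Lambda_{N(x)}(v)$. We join $x$ to
$R_1(v,c)$ if $x\to v$, and to $R_2(v,c)$ if $v\to x$.
\item We join $R_1(u,c)$ to $R_2(v,c')$ whenever $uv$ is an arc of $D$ for which
the tail cell $c$ and the head cell $c'$ are reserved.
\item We join $R_3(v,c)$ to $R_4(v,c')$ whenever $c'\in\Lambda(v)$ and
$c\in\Lambda_{V(c')}(v)$.
\item We join each ticket to $R_3\cup R_4$.
\end{enumerate}
The set $X$ and the registers $R_1,R_2$ encode triangles. The registers
$R_3,R_4$ prevent a vertex from being used twice under two different addresses.

A set $Y\subseteq V(G)$ is feasible if it satisfies the following conditions.
\begin{itemize}
\item[(F1)] The set $Y\cap(R_1\cup R_2)$ has at most $4k$ tokens, and at most
one of the form $(c,s,\cdot)$ for each $c$ and $s$. Every token of $Y\cap R_3$
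is the copy of one of them.
\item[(F2)] Exactly $k$ vertices $x\in X$ satisfy $\bar x\notin Y$. For each of
them, $Y\cap(R_1\cup R_2)$ has no token in the cell of $x$.
\item[(F3)] There is an injective partial map $\eta$ from blocks to bins, with
$\eta(b)\in\Gamma(b)$, such that for each token $((\beta,i),s,a)$ of
$Y\cap R_4$, the block $\eta^{-1}(\beta)$ exists and $a$ is coordinate $s$ of
its label in $\beta$.
\end{itemize}
These conditions are checked by a circuit of size $\O(k)$. This is clear for
(F1) and (F2). For (F3), we guess one bit for each pair $(b,\beta)$ with
$\beta\in\Gamma(b)$. At level $j>0$ there are at most
$(n/q)q^{1/16}\le n/j^3$ such pairs. We check that at most one bit is set for
each block and for each bin. For each $(\beta,s,a)$, we compute the disjunction
of the bits $(b,\beta)$ such that $a$ is coordinate $s$ of the label of $b$ in
$\beta$. Each bit occurs in two disjunctions, and each token is then checked
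with $\O(1)$ gates.

\paragraph*{Proof of the reduction.}

\begin{lemma}\label{lem:cliques}
Every $K_5$ of $G$ is of one of the following types:
\begin{itemize}
\item a clique $Q_x$;
\item a \emph{main} clique $\{x\}\cup R_1(u,c)\cup R_2(v,c')$, where
$x\to u\to v\to x$ is a triangle of $D$;
\item a \emph{checking} clique, made of a ticket and two addresses $R_3(v,c)$
and $R_4(v,c')$ of the same vertex $v$.
\end{itemize}
In particular, $G$ has at most $|X|+2k$ disjoint $K_5$'s.
\end{lemma}

\begin{proof}
The additional vertices of $x$ lie in no $K_5$ other than $Q_x$. A clique has at
most one vertex in $X$, at most one ticket, and at most two tokens in each
register. Two adjacent tokens of a register form an address. There is no edge
from $X\cup R_1\cup R_2$ to $R_3$, $R_4$ or a ticket. So any other $K_5$ consists
either of a vertex of $X$ with addresses in $R_1$ and $R_2$, or of a ticket with
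addresses in $R_3$ and $R_4$.

By $(\star)$, the edges between $x$ and the tokens of a given cell of $R_1$, or
of $R_2$, come from at most one application of rule~3. The edges between given
cells of $R_1$ and $R_2$ come from at most one application of rule~4, by
Lemma~\ref{lem:reserved}. The edges between given cells of $R_3$ and $R_4$ come
from at most one application of rule~5, by $(\star)$. Hence the addresses in the
clique are exactly those joined by these applications, which gives the stated
types. Finally, each $K_5$ contains exactly one vertex which is in $X$ or is a
ticket.
\end{proof}

\begin{lemma}\label{lem:equiv}
The tournament $\T$ has a packing of $k$ triangles if and only if some feasible
set $Y$ contains $|X|+2k$ disjoint $K_5$'s of $G$.
\end{lemma}

\begin{proof}
$\Rightarrow$ By Lemma~\ref{lem:useful}, $D$ has a light packing $S$ of size
$k$. The set $U=V(S)$ is small. By Lemma~\ref{lem:bins}(2), we can choose
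distinct bins $\eta(b)\in\Gamma(b)$ for the blocks $b$ meeting $U$. The cells
$h(v)=(\eta(b(v)),i(v))$, for $v\in U$, are then distinct.

Write each triangle of $S$ as $x\to u\to v\to x$ with $x\in X$, and call $x$ its
\emph{root}. We choose cells $c_u,c_v$ reserved for the arc $uv$ such that
\[
c_w\in\Lambda_{N(x)}(w)\cap\Lambda_{V(h(w))}(w)\cap\Lambda_U(w)
\qquad\text{for }w\in\{u,v\}.
\]
This is possible, as these requirements exclude at most a fraction
$0.02+6\cdot0.01$ of $\Lambda(u)\times\Lambda(v)$. We take the main clique
$\{x\}\cup R_1(u,c_u)\cup R_2(v,c_v)$. For $w\in\{u,v\}$, we take the checking
clique made of $R_3(w,c_w)$, $R_4(w,h(w))$ and an unused ticket. Finally, we
take $Q_x$ for every $x\in X$ which is not a root.

The sets $\Lambda_U(w)$ are disjoint, so the cells $c_w$ differ from each other
and from the cells of the roots. Thus our $|X|+2k$ cliques are disjoint, and
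their union satisfies (F1), (F2) and (F3).

$\Leftarrow$ By Lemma~\ref{lem:cliques}, the cliques cover $X$ and all tickets.
The $k$ vertices $x$ with $\bar x\notin Y$ lie in main cliques, which describe
$k$ triangles $x\to u\to v\to x$. We again call these vertices $x$ roots, and
prove that the triangles are disjoint.

The $k$ main cliques contain $2k$ addresses. By (F1), these lie in distinct
cells and cover $Y\cap(R_1\cup R_2)$. Therefore the only possible addresses in
$Y\cap R_3$ are their $2k$ copies. There are $2k$ disjoint checking cliques, so
each copy lies in its own checking clique.

Suppose that $R_4(v,(\beta,i(v)))\subseteq Y$. By (F3), the blocks $b(v)$ and
$\eta^{-1}(\beta)$ have the same label in $\beta$, so $\beta=\eta(b(v))$. Thus
each vertex has at most one address in $Y\cap R_4$. If two of our $2k$ addresses
belonged to the same vertex, their checking cliques would intersect. So they
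belong to $2k$ distinct vertices, and by (F2) none of these is a root.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which maps every instance
$(\T,k)$ of \pb{} to an equivalent instance $(G',k')$ of
\textsc{$K_5$-Packing} with $|V(G')|=\O(k)$ and $k'=\O(k)$.
\end{theorem}

\begin{proof}
The graph $G$ has $\O(k)$ vertices, the circuit has size $\O(k)$, and both are
built in polynomial time. By Lemma~\ref{lem:cliques}, we can apply
Lemma~\ref{lem:circuit} with $m=|X|+2k$. The resulting instance is equivalent to
$(\T,k)$ by Lemma~\ref{lem:equiv}.
\end{proof}

\begin{corollary}
\pb{} has a generalised kernel of $\O(k^2)$ bits. Unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no $\epsilon>0$ for which
this bound can be replaced by $\O(k^{2-\epsilon})$, or for which the number of
vertices in Theorem~\ref{thm:main} can be replaced by $\O(k^{1-\epsilon})$.
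\end{corollary}

\begin{proof}
Output $k'$ and the adjacency matrix of $G'$. It is proved in~\cite{BBT} that,
unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no generalised kernel
of $\O(k^{2-\epsilon})$ bits, even for tournaments on $3k$ vertices. Both lower
bounds follow.
\end{proof}

\section{Kernelization for set packing}\label{sec:sp}

Fix $d$, and let $(U,\mathcal F,k)$ be an instance of \textsc{$d$-Set-Packing}
with ground set $U$. Colour-coding~\cite{AYZ} solves it deterministically in
time $2^{\O(dk)}$ times a polynomial. We may thus assume that $|U|\le2^k$ and
that $k$ exceeds any given constant. In this section, $n=2^\nu$ satisfies
$dk\le n<2dk$, and $I=\lfloor(\nu-1)/10\rfloor$.

There is no order on $U$ from which to build layers, so we create them by
hashing. The hash functions are not drawn at random. They are described by
$\O(\log k)$ bits, and a solution of the output instance chooses them.

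\paragraph*{Definition of the hash functions.}
Let $\mathbb F$ be the field with $n^4$ elements, written as strings of $4\nu$
bits. Give the elements $w\in U$ distinct polynomials $P_w$ over $\mathbb F$ of
degree less than $k$. A \emph{seed} consists of a point $\xi\in\mathbb F$, a
polynomial $h$ of degree at most $21$, and polynomials $g_1,\dots,g_{11}$ of
degree at most $1$. It is given by $45$ field elements, so we identify it with a
vector $\theta\in[n]^{180}$.

For $0\le i\le I$, a \emph{node of height $i$} is a string of $\nu-i$ bits. The
\emph{ancestors} of a node are the nodes which are prefixes of it, including
itself. For a given seed, a node \emph{covers} $w$ if it is a prefix of
$h(P_w(\xi))$, and $z_{e,i}(w)$ denotes the first $3i$ bits of $g_e(P_w(\xi))$.
A node of height $i$ is \emph{good} for a set $Z\subseteq U$ if, for some
$e\in[11]$, the map $z_{e,i}$ is injective on the elements of $Z$ that the node
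covers. Otherwise it is \emph{bad}. Let $C=22^{22}$, and fix a constant $i_0$
with $8i_0\ge t_0$ and $2^{i_0}\ge2^{12}C$.

\begin{lemma}\label{lem:hash}
For every $Z\subseteq U$ with $|Z|\le n$, there are a seed and a set
$\mathcal A$ of good nodes such that every node of height $0$ has exactly one
ancestor in $\mathcal A$, and $\mathcal A$ has at most $n/2^{10i}$ nodes of each
height $i\ge i_0$.
\end{lemma}

\begin{proof}
At most $n^2k<n^4$ points are roots of some $P_w-P_{w'}$ with $w\ne w'$ in $Z$.
Fix $\xi$ outside these points, and choose $h,g_1,\dots,g_{11}$ uniformly and
independently. On the distinct points $P_w(\xi)$, for $w\in Z$, the values of
$h$ are uniform and $22$-wise independent. Those of each $g_e$ are uniform and
pairwise independent.

Let $M$ be the number of elements of $Z$ covered by a given node of height $i$.
Each element is covered with probability $2^i/n$. Expand $M^{22}$ as a sum over
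$22$-tuples of elements of $Z$, and group the tuples by their pattern of
equalities. There are at most $C$ patterns, and a pattern with $s$ distinct
elements contributes at most $n^s(2^i/n)^s\le2^{22i}$ to the expectation. For
fixed $h$, each $z_{e,i}$ fails to be injective with probability at most
$M^2/2^{3i}$, independently for the eleven values of $e$. So the node is bad
with probability at most $\mathbb E[M^{22}]/2^{33i}\le C/2^{11i}$.

Let $f_i$ be the number of bad nodes among the $n/2^i$ nodes of height $i$. Then
$\mathbb E[\sum_i2^{11i}f_i]\le2Cn$, so some seed satisfies
$f_i\le2Cn/2^{11i}$ for all $i$. As $n$ is large, this gives $f_I=0$.

For each node of height $0$, select its good ancestor of smallest height. Let
$\mathcal A$ consist of the selected nodes having no other selected ancestor.
Every node of height $0$ has exactly one ancestor in $\mathcal A$. A selected
node of height $i\ge1$ is the ancestor of a bad node of height $i-1$. So there
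are at most $f_{i-1}\le2^{12}Cn/2^{11i}$ of them, which is at most $n/2^{10i}$
for $i\ge i_0$.
\end{proof}

\paragraph*{Definition of the reduction.}
For $i_0\le i\le I$, apply Lemma~\ref{lem:bins} with $t=8i$ to the $N=n/2^i$
nodes of height $i$, with new bins for each height. This is allowed because
$10i+1\le\nu$. Each node of height less than $i_0$ gets a private bin, with
$r=1$. The new ground set $V$ has three kinds of elements:
\begin{itemize}
\item \emph{tokens} $(\beta,e,z,s,a)$, where $\beta$ is a bin of some height
$i$, $e\in[11]$, $z\in\{0,1\}^{3i}$, $s\in\{1,2\}$ and $a\in[r]$;
\item \emph{tickets} $y\in[k]$;
\item \emph{markers} $(\mu,s,p)$, with $\mu\in[180]$, $s\in\{1,2\}$ and
$p\in[3n]$.
\end{itemize}
At height $i\ge i_0$ there are at most
$(2n/2^{9i})\cdot11\cdot2^{3i}\cdot2\cdot2^{5i}=44n/2^i$ tokens. Hence
$|V|=\O(n)$.

Let $\theta$ be a seed and $w\in U$. Choose a node $b$ covering $w$, a bin
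$\beta\in\Gamma(b)$ and $e\in[11]$. If $b$ has height $i$ and label $(a_1,a_2)$
in $\beta$, then the pair
\[
\{(\beta,e,z_{e,i}(w),1,a_1),\ (\beta,e,z_{e,i}(w),2,a_2)\}
\]
is a \emph{$\theta$-address} of $w$.

We define a family $\mathcal H$ on $V$. Take any seed $\theta$, any ticket $y$,
any $A\in\mathcal F$, and pairwise disjoint $\theta$-addresses, one for each
element of $A$. We put in $\mathcal H$ the set formed by these addresses, the
ticket $y$, and the $360$ markers $(\mu,s,y+s\theta_\mu)$. The family has
polynomial size, and its sets have at most $2d+361$ elements. Each set contains
a ticket, so there is no packing of size $k+1$.

A set $Y\subseteq V$ is feasible if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] There is a seed $\theta^*$ such that every marker $(\mu,s,p)\in Y$
satisfies $p-s\theta^*_\mu\in[k]$.
\item[(G2)] There is a set $\mathcal A$ of nodes, none of them an ancestor of
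another, with distinct bins $\eta(b)\in\Gamma(b)$ and indices $e(b)\in[11]$ for
$b\in\mathcal A$, such that every token of $Y$ has the form
$(\eta(b),e(b),z,s,a_s)$, where $b\in\mathcal A$ has label $(a_1,a_2)$ in
$\eta(b)$.
\end{itemize}
A circuit of size $\O(n)$ checks them. For (G1), guess each $\theta^*_\mu$ in
unary. Each marker then requires an interval test, which takes $\O(1)$ gates.
For (G2), guess one bit for each triple $(b,\beta,e)$ with $\beta\in\Gamma(b)$.
There are $\O(n/2^{i/2})$ triples at height $i$. The condition on ancestors is
checked in one pass by decreasing height, and the rest as for (F3).

\paragraph*{Proof of the reduction.}

\begin{lemma}\label{lem:spequiv}
The family $\mathcal F$ has a packing of size $k$ if and only if some feasible
set contains $k$ disjoint members of $\mathcal H$.
\end{lemma}

\begin{proof}
$\Rightarrow$ Let $A_1,\dots,A_k$ be a packing with union $Z$, and take $\theta$
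and $\mathcal A$ from Lemma~\ref{lem:hash}. At height $i\ge i_0$ we have
$N/2^{9t/8}=n/2^{10i}$, so Lemma~\ref{lem:bins}(2) provides distinct bins
$\eta(b)\in\Gamma(b)$ for $b\in\mathcal A$. Let $e(b)$ be an index showing that
$b$ is good. Give each $w\in Z$ the address defined by $b$, $\eta(b)$ and
$e(b)$, where $b$ is the node of $\mathcal A$ covering $w$. Two of these
addresses differ in their bin or in their string $z$, so they are disjoint.
Using the seed $\theta$ and the ticket $y$ for $A_y$, we get $k$ disjoint members
of $\mathcal H$ whose union is feasible.

$\Leftarrow$ The $k$ sets use all tickets. Suppose that the set with ticket $y$
comes from $A_y\in\mathcal F$ and the seed $\theta^y$. We first prove that
$\theta^y=\theta^*$ for all $y$. Fix $\mu$, and write $\alpha_y=\theta^y_\mu$
and $\alpha=\theta^*_\mu$. For $s\in\{1,2\}$, the $k$ numbers $y+s\alpha_y$ are
distinct, so by (G1) they are a permutation of the $k$ numbers $y+s\alpha$.
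Taking sums for $s=1$ gives $\sum_y\alpha_y=k\alpha$. Taking sums of squares
gives
\[
2\sum_y\alpha_y^2=\sum_y\big(y^2-2(y+\alpha_y)^2+(y+2\alpha_y)^2\big)
=\sum_y\big(y^2-2(y+\alpha)^2+(y+2\alpha)^2\big)=2k\alpha^2.
\]
Hence $\sum_y(\alpha_y-\alpha)^2=0$, as required.

Now let $Y$ contain a $\theta^*$-address of $w$, defined by $b$, $\beta$ and
$e$. By (G2), $\beta=\eta(b')$ for a unique $b'\in\mathcal A$, and $b'$ has the
same label in $\beta$ as $b$. So $b=b'$ and $e=e(b)$. At most one node of
$\mathcal A$ covers $w$, and therefore $w$ has at most one $\theta^*$-address in
$Y$. If $w$ belonged to two of the sets $A_y$, the two corresponding members of
$\mathcal H$ would both contain this address. Thus $A_1,\dots,A_k$ are disjoint.
\end{proof}

\begin{theorem}\label{thm:sp}
For every fixed $d$, there is a deterministic polynomial-time algorithm which
maps every instance of \textsc{$d$-Set-Packing} with parameter $k$ to an
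equivalent instance of \textsc{$(2d+361)$-Set-Packing} with $\O(dk)$ elements
and parameter $\O(dk)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:circuit} to $\mathcal H$ with $m=k$, and use
Lemma~\ref{lem:spequiv}.
\end{proof}

\section{Conclusion and open questions}

A linear number of vertices can be reached deterministically for \pb{} and for
\textsc{$d$-Set-Packing}, provided that the size of the packed structure may
grow by a constant factor. For \pb{} the output is a graph, and so it also has
the optimal exponent in total size.

What we have not done is return to the original problem. For tournaments, our
construction uses non-edges to exclude unwanted cliques, while a tournament has
an arc between any two vertices. By Theorem~\ref{thm:main}, the strict form of
the question of~\cite{BBT} would follow from a polynomial-time reduction from
\textsc{$K_5$-Packing} on $n$ vertices to \pb{} on $\O(n)$ vertices. We do not
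know whether one exists. A first step would be to replace $K_5$ by $K_3$ in
Theorem~\ref{thm:main}. Similarly, it is open whether $2d+361$ can be replaced
by $d$ in Theorem~\ref{thm:sp}.

\end{document}
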